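\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Q{\mathbf{Q}}
\def\EE{\mathcal{E}}
\def\ZFC{\textup{\textsf{ZFC}}}
\def\CH{\textup{\textsf{CH}}}
\def\GCH{\textup{\textsf{GCH}}}
\def\INV{\textup{\textsf{INV}}}
\def\SYM{\textup{\textsf{SYM}}}
\def\SAC{\textup{\textsf{SAC}}}
\def\FUB{\textup{\textsf{FUB}}}
\def\cov{\operatorname{cov}(\mathcal{N})}
\def\non{\operatorname{non}(\mathcal{N})}
\def\shr{\operatorname{shr}(\mathcal{N})}
\def\eps{\varepsilon}
\def\res{{\upharpoonright}}

\begin{document}
\title[Sierpi\'nski's two constructions are independent]{Sierpi\'nski's two constructions are independent: symmetry, measurability, and Fubini's theorem}
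\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the continuum hypothesis, Sierpi\'nski constructed a counterexample to Fubini's theorem for non-measurable functions, and a non-measurable set that is almost invariant under all translations. We show that the existence of either object does not imply the existence of the other. In particular, the measurable functions can have the difference property while $\aleph_1$ null sets cover the line. We also determine exactly when symmetrically approximately continuous functions are measurable: provably in $\ZFC$, this happens if and only if every set that is almost symmetric about every point is null or conull. This measurability statement, shown to be consistent by Humke and Laczkovich, is also independent of the non-measurable Fubini theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Summary}\label{summary}
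Several natural statements about \emph{arbitrary} real functions fail under the continuum hypothesis ($\CH$) and hold after adding many random reals. This paper compares the following ones. Here, $A\subset\R$ is \emph{almost invariant} if it differs from each of its translates by a null set, and the other notions are defined in Section~\ref{prelim}.
\begin{itemize}
\item $\INV$: every almost invariant set is null or conull.
\item $\FUB$: no $H\subset[0,1]^2$ has all horizontal sections null and all vertical sections conull.
\item $\SAC$: a function $f:\R\to\R$ that is symmetrically approximately continuous almost everywhere, is measurable.
\end{itemize}
The failures of $\INV$ and $\FUB$ are the `two constructions of Sierpi\'nski' studied by Laczkovich in \cite{L99}. The consistency of $\SAC$ is due to Humke and Laczkovich (\cite{HL}). The known consistency proofs all go through cardinal inequalities or Fubini type properties of the null ideal. To the best of our knowledge, it has remained open whether such hypotheses are needed, and whether either of $\INV$ and $\FUB$ implies the other. We settle these questions as follows.
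\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item Over $\ZFC$, the principle $\SAC$ is \emph{equivalent} to the following special case of $\INV$ (Theorem \ref{equiv}).
\begin{itemize}
\item $\SYM$: every almost invariant $A\subset \R$ with $A=-A$ is null or conull.
\end{itemize}
\item It is consistent that $\cov=\aleph_1$ while $\INV$ holds. In this case, $\SAC$ holds and $\FUB$ fails (Theorem \ref{modelone}).
\item It is consistent that $\non<\cov$ while $\SYM$ fails. In this case, $\FUB$ holds and both $\INV$ and $\SAC$ fail (Theorem \ref{modeltwo}).
\end{enumerate}
All consistency results are relative to $\ZFC$ alone. Item (i) is proved in Section~\ref{zfc} by real analysis, while items (ii) and (iii) are proved in Section \ref{main} by forcing.

\subsection{Sierpi\'nski's examples and related results}\label{history}
We review the earlier work that is closest to our results.

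\smallskip

First of all, Sierpi\'nski refutes $\FUB$ under $\CH$ in \cite{S20}; the indicator function of his set has iterated integrals $0$ and $1$. Friedman, Freiling, and Laczkovich independently showed that no such example can be obtained in $\ZFC$ (see \cite{Fri, Fre} and the survey \cite{Cie}).

\smallskip

Secondly, Sierpi\'nski refutes $\INV$ under $\CH$ in \cite{S32}. Laczkovich shows in \cite{L99} that $\INV$ is equivalent to the \emph{difference property} of the measurable functions: if $x\mapsto f(x+h)-f(x)$ is measurable for every $h$, then $f$ is the sum of a measurable function and an additive one. He obtains the consistency of $\INV$ from the inequality $\shr<\cov$. By item (ii), this inequality is not necessary. By item (iii), $\shr$ cannot be replaced by $\non$.

\smallskip

Thirdly, symmetrically continuous functions are measurable, and in fact continuous almost everywhere, by work of Pesin and Preiss (see \cite{Pre, Uh}). Approximately continuous functions are measurable as well. The common generalisation $\SAC$ fails under $\CH$: Sierpi\'nski constructs in \cite{S36} a non-measurable $f$ such that $\{h: f(x+h)\ne f(x-h)\}$ is countable for each $x$ (see also \cite{Fre2}). Humke and Laczkovich establish the consistency of $\SAC$ in \cite{HL} by means of density theorems and Fubini type inequalities. Item (i) says that any counterexample to $\SAC$ yields one of Sierpi\'nski's kind, with `null' in place of `countable'. Together with \cite{L99}, this also gives a new proof of the consistency of $\SAC$.

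\subsection{Preliminaries and definitions}\label{prelim}
We introduce some basic notions (Section~\ref{basic}), upper integrals (Section \ref{upper}), and the required results on forcing (Section \ref{forcing}).

\subsubsection{Some basic definitions}\label{basic}
We write $\lambda$ for Lebesgue measure, $\T$ for $\R/\Z$, and $B(x,r)$ for $(x-r,x+r)$. We write $A=^*B$ if $A\triangle B$ is null. An almost invariant $A\subset\R$ satisfies $A=^*A+\Z$. Hence, $\INV$ and $\SYM$ may equivalently be stated for subsets of $\T$, as we do from now on.

\begin{defi}
A function $f:\R\to\R$ is \emph{symmetrically approximately continuous} at $x$ if for each $\eps>0$, the set $\{h:|f(x+h)-f(x-h)|>\eps\}$ has outer density $0$ at $0$. The \emph{approximate symmetric derivative} of $f$ at $x$ is the approximate limit, in the same sense, of $\frac{f(x+h)-f(x-h)}{2h}$ as $h\to0$.
\end{defi}

As usual, $\non$ is the least size of a non-null set and $\cov$ is the least number of null sets covering $\R$. Moreover, $\shr$ is the least $\kappa$ such that every non-null set has a non-null subset of size at most $\kappa$. The following is well-known.

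\begin{lem}\label{folk}
If $\cov=\aleph_1$, then $\FUB$ fails. If $\non<\cov$, then $\FUB$ holds.
\end{lem}
\begin{proof}
Let null sets $Z_\alpha$ for $\alpha<\omega_1$ cover $[0,1]$ and let $\rho(x)$ be the least $\alpha$ with $x\in Z_\alpha$. Then $\{(x,y):\rho(x)<\rho(y)\}$ refutes $\FUB$. Next, if $H$ refutes $\FUB$ and $X\subset[0,1]$ is non-null, then the null sets $\{y:(x,y)\notin H\}$ for $x\in X$ cover $[0,1]$.
\end{proof}

\subsubsection{Upper integrals}\label{upper}
Any $g:\T\to[0,1]$ has an \emph{envelope}, i.e.\ a Borel function $g^*:\T\to[0,1]$ with $g\le g^*$ everywhere, which lies below any measurable majorant of $g$ almost everywhere. For measurable $E$, the upper integral $\int_E^*g$ equals $\int_Eg^*$. By passing to envelopes, one sees that upper integrals are countably subadditive and satisfy Fatou's lemma. We apply Fubini's theorem to Borel functions only.

\subsubsection{Some results on forcing}\label{forcing}
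We refer to \cite{BJ} for background. Stronger conditions are smaller, and Borel sets and measures are identified with their codes.

\smallskip

A \emph{test} is a sequence $f=(f(n))_{n\in\omega}$ of clopen subsets of $2^\omega$ with $\lambda(f(n))\le2^{-n}$. We put $U_m(f):=\bigcup_{n\ge m}f(n)$. Every null set is contained in $\bigcap_mU_m(f)$ for some test $f$. The following property is called \emph{preserving $\sqsubseteq^{\mathrm{random}}$} in \cite{Go, BJ}.

\begin{defi}\label{presdef}
A forcing $P$ \emph{preserves randomness} if the following holds. Let $N\prec H(\chi)$ be countable with $P\in N$ and $\chi$ large, and let $r$ be random over $N$. Let $N$ contain names $\dot f_1,\dots,\dot f_k$ for tests, tests $f_1^*,\dots,f_k^*$, and a decreasing sequence $(p_m)_{m\in\omega}$ in $P$ such that $p_m\Vdash\dot f_i\res m=f_i^*\res m$ for all $i,m$. Then some $N$-generic $q\le p_0$ forces that $r$ is random over $N[G]$, and that $r\notin U_n(\dot f_i)$ whenever $r\notin U_n(f_i^*)$.
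\end{defi}

We use three preservation theorems for a countable support iteration $(P_\alpha)_{\alpha\le\delta}$ of proper $\omega^\omega$-bounding forcings over $V$.
\begin{itemize}
\item[(P1)] The forcing $P_\delta$ is proper and $\omega^\omega$-bounding (Shelah; see \cite{Go, BJ}).
\item[(P2)] If all iterands preserve randomness, then so does $P_\delta$. As a result, $P_\delta$ preserves the outer measure of all ground model sets (see \cite[\S5--6]{Go}, \cite[Ch.~6]{BJ}, or \cite[\S6]{KS}).
\item[(P3)] If $\delta$ is a limit and no $P_\alpha$ with $\alpha<\delta$ adds a random real over $V$, then neither does $P_\delta$ (Judah and Repick\'y \cite{JR}; see also \cite[Theorem 4.9]{Sch}).
\end{itemize}

\section{Symmetric continuity and almost invariant sets}\label{zfc}
We show that symmetric approximate continuity implies that translation is continuous for the upper integral (Section \ref{reflect}). We then show that any function of the latter kind is glued together from measurable ones along almost invariant sets (Section \ref{sample}). The equivalences for $\SAC$ follow in Section \ref{equivs}.

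\smallskip

Throughout, $f:\T\to[0,1]$ is also viewed as a periodic function on $\R$. We let $R_x$ and $\Delta_s$ be envelopes of $y\mapsto|f(2x-y)-f(y)|$ and $y\mapsto|f(y+s)-f(y)|$, and put
\[\textstyle
\omega_f(\delta):=\sup_{|s|\le\delta}\int_\T\Delta_s.
\]

\subsection{From reflections to translations}\label{reflect}
In the following proof, we enlarge the range of a reflection by translating, reflecting, and translating again. This device is familiar from the theory of symmetric continuity (compare \cite{Uh}). The new point is to average over \emph{finitely many} translations at a time, which keeps all error terms measurable.

\begin{thm}[$\ZFC$]\label{transl}
If $f:\T\to[0,1]$ is symmetrically approximately continuous almost everywhere, then $\omega_f(\delta)\to0$ as $\delta\to0$.
\end{thm}
\begin{proof}
Fix $\eps>0$. For $n\ge1$, let $G_n$ be the set of those $x\in\R$ such that
\[\textstyle
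\int_{B(x,\rho)}R_x\le\eps\rho\quad\text{ for all }\rho\le1/n.
\]
These sets increase and have conull union, but need not be measurable. Call $B(z,r)$ \emph{good} if for some $n$ we have $8r\le1/n$ and $\lambda(\overline{G_n}\cap B(z,r))>3r/2$. We claim that for a good interval
\begin{equation}\label{goal}\textstyle
\int_{B(z,r)}\Delta_s\le580\,\eps r\quad\text{ for all }|s|\le r/2.
\end{equation}
This suffices: by the density theorem, the good intervals form a Vitali cover of a conull set. Hence, finitely many disjoint good intervals inside $(0,1)$ cover the latter up to measure $\eps$, and $\int_0^1\Delta_s\le291\eps$ for all small enough $s$.

\smallskip

First of all, fix a good $B(z,r)$ with witness $n$. A translation is the composition of two reflections, so for $d=2(x_1-x_2)$ and almost all $y$, we have
\begin{equation}\label{two}
\Delta_d(y)\le R_{x_2}(y)+R_{x_1}(2x_2-y).
\end{equation}
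Let $D$ be the set of such $d$ with $x_1,x_2\in G_n\cap B(z,r)$. The set $\overline{G_n}\cap B(z,r)$ meets its translate by any $u\in[-r,r]$, as both have measure above $3r/2$ and lie in one interval of length $3r$. Hence, the closure of $D$ contains $[-2r,2r]$. For $y\in B(z,5r)$ and $x_1,x_2\in B(z,r)$, we have $y\in B(x_2,6r)$ and $2x_2-y\in B(x_1,8r)$. Thus, \eqref{two} yields
\begin{equation}\label{dense}\textstyle
\int_{B(z,5r)}\Delta_d\le14\,\eps r\quad\text{ for all }d\in D.
\end{equation}

\smallskip

Secondly, fix $x$ and $d$. Passing from $y$ to $2x-y$ via $y+d$ and $2x-y-d$ shows that $R_x(y)\le\Delta_d(y)+R_x(y+d)+\Delta_d(2x-y-d)$ for almost all $y$. Integration gives
\begin{equation}\label{three}\textstyle
\int_{B(x-d,\delta)}R_x\le\int_{B(x-d,\delta)}\Delta_d+\int_{B(x,\delta)}R_x+\int_{B(x,\delta)}\Delta_d.
\end{equation}
For $k\ge1$, put $\delta:=r/k$ and choose $d_j\in D$ with $|d_j-j\delta|<\delta/2$ for $|j|\le2k$. There are at most $5k$ indices $j$, and the intervals $B(x-d_j,\delta)$ cover $B(x,2r)$ for any $x$. Now define the \emph{continuous} function
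\[\textstyle
\Phi_k(x):=\sum_j\Big(\int_{B(x-d_j,\delta)}\Delta_{d_j}+\int_{B(x,\delta)}\Delta_{d_j}\Big).
\]
For $x\in B(z,r)$, all these intervals lie in $B(z,5r)$. By \eqref{dense} and Fubini's theorem,
\[\textstyle
\int_{B(z,r)}\Phi_k\le5k\cdot4\delta\cdot14\eps r=280\,\eps r^2.
\]
If $x\in G_m$ and $\delta\le1/m$, then summing \eqref{three} over $j$ gives $\int_{B(x,2r)}R_x\le\Phi_k(x)+5\eps r$. Hence, the Borel function $\Psi:=5\eps r+\liminf_k\Phi_k$ satisfies
\begin{equation}\label{psi}\textstyle
\int_{B(z,r)}\Psi\le290\,\eps r^2\quad\text{ and }\quad\int_{B(x,2r)}R_x\le\Psi(x)\text{ for all }x\in\bigcup_mG_m,
\end{equation}
where the first inequality follows from Fatou's lemma.

\smallskip

Finally, let $|s|\le r/2$ and $x\in B(z,r/2)$, and apply \eqref{two} with $x_2=x$ and $x_1=x+s/2$. For $y\in B(z,r)$, we have $y\in B(x_2,2r)$ and $2x_2-y\in B(x_1,2r)$. By \eqref{psi}, almost all such $x$ therefore satisfy
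\[\textstyle
\int_{B(z,r)}\Delta_s\le\Psi(x)+\Psi(x+s/2).
\]
Averaging over $x\in B(z,r/2)$ yields \eqref{goal}.
\end{proof}

\subsection{From translations to almost invariant sets}\label{sample}
The next theorem is in the spirit of Laczkovich's decomposition of functions with measurable differences (\cite{L80}), but the differences of $f$ are not assumed to be measurable.

\begin{thm}[$\ZFC$]\label{glue}
Let $f:\T\to[0,1]$ satisfy $\omega_f(\delta)\to0$ as $\delta\to0$. There is a mapping $a\mapsto F_a$ from $\T$ to $L^1(\T)$ with the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item For every $t\in\T$, we have $F_{a+t}=F_a$ for almost all $a$.
\item For every $g\in L^1(\T)$, we have $f=g$ almost everywhere on $\{a:F_a=g\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $[u]_k$ be the largest multiple of $2^{-k}$ not exceeding $u$. We sample $f$ on $a+2^{-k}\Z$ by defining the step function $F_a^k(a+u):=f(a+[u]_k)$.

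\smallskip

First of all, fix $t$ and $l\ge k$. The functions $b(u):=[u]_k$ and $c(u):=t+[u-t]_l$ take finitely many values on $[0,1)$ and differ by at most $2^{-k}$. Moreover,
\[\textstyle
\|F^l_{a+t}-F_a^k\|_1\le\int_0^1\Delta_{c(u)-b(u)}(a+b(u))\,du.
\]
The right-hand side is Borel in $a$, so that
\begin{equation}\label{cauchy}\textstyle
\int_\T^*\|F^l_{a+t}-F_a^k\|_1\,da\le\omega_f(2^{-k}).
\end{equation}
Choose $k_0<k_1<\dots$ with $\omega_f(2^{-k_j})\le2^{-j}$. By \eqref{cauchy} for $t=0$, the sequence $(F_a^{k_j})_j$ converges in $L^1(\T)$ for almost all $a$. Let $F_a$ be the limit, or $0$ if there is none. Item~(a) follows from Fatou's lemma and \eqref{cauchy} for $l=k=k_j$.

\smallskip

Secondly, put $M_rg(a):=\frac1r\int_0^rg(a+u)\,du$ for $0<r<1$. Then
\[\textstyle
|f(a)-M_rF_a^k(a)|\le\frac1r\int_0^r\Delta_{[u]_k}(a)\,du,
\]
and the right-hand side has integral at most $\omega_f(r)$ over $a\in\T$. By Fatou's lemma, $\int_\T^*|f(a)-M_rF_a(a)|\,da\le\omega_f(r)$. For $E:=\{a:F_a=g\}$, we obtain
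\[\textstyle
\int_\T^*1_E\,|f-g|\le\omega_f(r)+\|M_rg-g\|_1.
\]
The right-hand side tends to $0$ with $r$, and item (b) follows.
\end{proof}

\subsection{Basic equivalences}\label{equivs}
We now obtain item (i) from Section \ref{summary}.

\begin{thm}[$\ZFC$]\label{equiv}
The following are equivalent, where $f$ ranges over all functions from $\R$ to $\R$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item The principle $\SYM$.
\item The principle $\SAC$.
\item If $f$ is symmetrically approximately continuous everywhere, it is measurable.
\item If $f$ has a finite approximate symmetric derivative everywhere, it is measurable.
\item If $f$ has approximate symmetric derivative $0$ everywhere, it is measurable.
\end{enumerate}
\end{thm}
\begin{proof}
First of all, the implications (b)$\to$(c)$\to$(d)$\to$(e) are immediate. Assume (e) and let $A=-A$ be almost invariant. For each $x$, we have $2x-A=^*A$, i.e.\ $1_A(x+h)=1_A(x-h)$ for almost all $h$. Hence, $A$ is measurable by (e). A measurable almost invariant set is null or conull by the density theorem, and (a) follows.

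\smallskip

Secondly, assume (a) and let $f$ be as in $\SAC$. We may replace $f$ by $\frac12+\frac1\pi\arctan f$. We may also restrict it to an interval $[n,n+1)$ and extend it periodically, which affects the hypothesis only at the integers. Thus, $f:\T\to[0,1]$, and Theorems \ref{transl} and \ref{glue} provide the mapping $a\mapsto F_a$. For open $U\subset L^1(\T)$, the set
\[
\{a\in\T:F_a\in U\text{ or }F_{-a}\in U\}
\]
is symmetric about $0$ and almost invariant, hence null or conull. Since $L^1(\T)$ has a countable base, there are $g,g'$ such that $\{F_a,F_{-a}\}=\{g,g'\}$ for almost all $a$. If $g=g'$, then $f=g$ almost everywhere by Theorem \ref{glue}(b), and we are done.

\smallskip

Finally, suppose $g\ne g'$. The set $A:=\{a:F_a=g\}$ is almost invariant and satisfies $-A=^*\T\setminus A$. Moreover, up to null sets, $f=g$ on $A$ and $f=g'$ outside $A$. For each $x$ and almost all $h$, exactly one of $x+h$ and $x-h$ is in $A$, implying
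\[
|f(x+h)-f(x-h)|\ge\min\big(|g(x+h)-g'(x-h)|,\ |g'(x+h)-g(x-h)|\big).
\]
At almost every $x$, both $g$ and $g'$ are approximately continuous and $f$ is symmetrically approximately continuous. At such $x$, the inequality gives $g(x)=g'(x)$, contradicting $g\ne g'$.
\end{proof}

\section{Main results: independence from Fubini's theorem}\label{main}
\subsection{Introduction}
We establish items (ii) and (iii) from Section \ref{summary} in Sections~\ref{one} and \ref{second}. The first of these requires a forcing notion, studied in Section \ref{Qsec}, which is motivated by the following remark.

\begin{rem}[Singular measures with a regular square]
A point $x$ of an almost invariant set stays in that set when it is moved by a translation over which $x$ is sufficiently random. To compare two points, we want to move both to a random position in this way. If $\aleph_1$ null sets cover $\T$, one cannot expect to do so in one step. However, a \emph{singular} measure $\nu$ can have $\nu*\nu\ll\lambda$, so that two steps may suffice. We therefore force with the compact sets carrying a measure $\nu$ such that $\nu*\nu$ is in $L^2$. For the general theory of forcing with sets of positive capacity, see Zapletal's \cite{Za}; we shall not need its results.
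\end{rem}

\subsection{Preliminary results}\label{Qsec}
For a finite real Borel measure $\nu$ on $\T$, define
\[\textstyle
\|\nu\|:=\big(\sum_{n\in\Z}|\hat\nu(n)|^4\big)^{1/4}
\]
and $\tilde\nu(B):=\nu(-B)$. Let $\EE$ be the set of positive measures $\nu$ with $\|\nu\|<\infty$. For $\nu\in\EE$, Parseval's identity shows that $\nu*\nu$ and $\nu*\tilde\nu$ have densities in $L^2(\T)$, both of norm $\|\nu\|^2$. We note the following facts.
\begin{itemize}
\item[(E1)] We have $|\nu(\T)|\le\|\nu\|$. Any Cauchy sequence in $\EE$ converges to an element of $\EE$, both in norm and weakly.
\item[(E2)] For $\nu\in\EE$ and Borel $B$, we have $\|\nu\res B\|\le\|\nu\|$. Moreover, $\|\nu\res B\|\to0$ as $\nu(B)\to0$.
\end{itemize}
For (E2), observe that the density of $(\nu\res B)*(\nu\res B)$ is dominated by that of $\nu*\nu$ and has integral $\nu(B)^2$.

\begin{defi}
The forcing $\Q$ consists of the compact $K\subset\T$ that carry a non-zero measure from $\EE$, ordered by inclusion.
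\end{defi}

By (E2) and inner regularity, \emph{any Borel set that has positive measure for some $\nu\in\EE$ contains a condition}. In particular, the conditions of small diameter are dense, and the members of a generic filter have a unique common point, denoted $\dot t$. By $\Pi^1_1$-absoluteness, a condition contained in a Borel set $B$ forces $\dot t\in B$.

\smallskip

First of all, the following approximation lemma is the key property of $\Q$.

\begin{lem}\label{approx}
Let $D\subset\Q$ be open and dense, let the compact set $K$ carry $\nu\in\EE$, and let $\eps>0$. There are pairwise disjoint $L_1,\dots,L_m\in D$ inside $K$, and $\nu'\in\EE$ carried by their union, such that $\|\nu-\nu'\|<\eps$.
\end{lem}
\begin{proof}
Let $\mathcal C$ be the convex cone of finite sums of measures in $\EE$, each carried by a member of $D$ inside $K$. We identify measures with their Fourier coefficients in $\ell^4(\Z)$, viewed as a real Banach space. Suppose $\nu$ is not in the closure of $\mathcal C$. By the Hahn--Banach theorem, there is $\varphi\in\ell^{4/3}(\Z)$ such that $\Lambda(\rho):=\operatorname{Re}\sum_n\varphi(n)\hat\rho(n)$ satisfies $\Lambda\le0$ on $\mathcal C$ and $\Lambda(\nu)>0$.

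Truncating $\varphi$ yields functionals $\Lambda_j(\rho)=\int u_j\,d\rho$ with $\|\Lambda-\Lambda_j\|\le2^{-j}$, where the $u_j$ are real trigonometric polynomials. Let $\rho\in\EE$. We split $\rho$ according to the sign of $u_{j+1}-u_j$ and apply (E2) to obtain
\[\textstyle
\int|u_{j+1}-u_j|\,d\rho\le2^{2-j}\|\rho\|.
\]
Let $u$ be the pointwise limit of the $u_j$ where it exists, and $0$ elsewhere. Then $u$ is Borel, $u_j\to u$ in $L^1(\rho)$, and $\Lambda(\rho)=\int u\,d\rho$, for \emph{every} $\rho\in\EE$. As $\Lambda(\nu)>0$, the set $K\cap\{u>0\}$ has positive $\nu$-measure and therefore contains some $L\in D$. Any non-zero $\rho\in\EE$ carried by $L$ is in $\mathcal C$ and satisfies $\Lambda(\rho)>0$, a contradiction.

Hence, there is $\rho\in\EE$ with $\|\nu-\rho\|<\eps/2$, carried by the union of some $K_1,\dots,K_m\in D$ inside $K$. By (E2), there are compact $L_i\subset K_i\setminus\bigcup_{j<i}K_j$ such that $\nu':=\rho\res\bigcup_iL_i$ satisfies $\|\rho-\nu'\|<\eps/2$. After discarding those $L_i$ with $\rho(L_i)=0$, the remaining ones are in $D$.
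\end{proof}

Secondly, we obtain properness and the continuous reading of names.

\begin{lem}\label{fusion}
For countable $N\prec H(\chi)$ and $p\in\Q\cap N$, there is $K\le p$ such that:
\begin{itemize}
\item[$(\dagger)$] for each open dense $D\in N$, the set $K$ is covered by finitely many pairwise disjoint members of $D\cap N$.
\end{itemize}
Any condition satisfying $(\dagger)$ is $N$-generic, and $\Q$ is proper and $\omega^\omega$-bounding.
\end{lem}
\begin{proof}
Let $(D_n)_{n\in\omega}$ list the open dense sets in $N$. Put $K_0:=p$ and let $\nu_0\in\EE\cap N$ be a probability measure on $p$. Applying Lemma \ref{approx} in $N$ at each step, we find $K_{n+1}\subset K_n$ that is a finite disjoint union of members of $D_n\cap N$ and carries $\nu_{n+1}\in\EE\cap N$ with $\|\nu_{n+1}-\nu_n\|<2^{-n-2}$. By (E1), the limit of these measures is in $\EE$, has mass at least $1/2$, and is carried by $K:=\bigcap_nK_n$.

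If finitely many conditions cover $K$, then they are predense below $K$: a non-zero measure in $\EE$ on any $L\le K$ gives positive measure to one of them. The remaining claims follow.
\end{proof}

Let $K$ satisfy $(\dagger)$ and let $\dot z\in N$ name a sequence of elements of a countable ground model set. For each $n$, fix a cover as in $(\dagger)$ by conditions deciding $\dot z(n)$. For $t\in K$, let $z^t(n)$ be the value decided by the member containing $t$. Then $t\mapsto z^t$ is continuous on $K$, and $K\Vdash\dot z=z^{\dot t}$. If $\dot z$ names a test, then each $z^t$ is a test.

\smallskip

Thirdly, we verify the hypothesis of (P2). The idea of collapsing part of $N$ while keeping $r$ random is borrowed from the theory of non-elementary proper forcing (see \cite{KS}).

\begin{lem}\label{pres}
The forcing $\Q$ preserves randomness.
\end{lem}
\begin{proof}
Let $N$, $r$, $\dot f_i$, $f_i^*$, and $p_m$ be as in Definition \ref{presdef}, and let $\bar N$ be the transitive collapse of $N$. As conditions are coded by reals, each $D\subset\Q$ in $N$ collapses to $D\cap N$.

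In $\bar N$, let $\mathbb B$ be the completion of the forcing that first makes the power set of the reals countable and then adds a random real $\dot r$. The mapping $E\mapsto[\![\dot r\in E]\!]$ embeds the measure algebra of $\bar N$ completely into $\mathbb B$. Indeed, it is an injective $\sigma$-homomorphism and the measure algebra is ccc. Since $\bar N$ is countable, the generic filter determined by $r$ extends to an $\bar N$-generic filter on $\mathbb B$. Its first step yields a transitive model $N'\supset\bar N$ such that $r$ is random over $N'$, while $\Q\cap N$ and the family of all $D\cap N$, for open dense $D\in N$, are countable in $N'$.

By Lemma \ref{fusion}, there is a sequence $(K_m,\nu_m)_{m\in\omega}$ such that $K_m\subset p_m$ satisfies $(\dagger)$ and carries the probability measure $\nu_m\in\EE$. This is a $\Sigma_1^1$-statement with parameters in $N'$, so we may take the sequence in $N'$. For each name $\dot f\in N$ for a test and each $m$, we then have a reading $t\mapsto f^t$ on $K_m$ coded in $N'$. We fix these readings inside $N'$ and suppress their dependence on $m$. By Fubini's theorem,
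\[\textstyle
\big\{y:\nu_m\{t:y\in\bigcap_jU_j(f^t)\}>0\big\}
\]
is null, and so does not contain $r$. Similarly, the set
\[\textstyle
Y_m:=\big\{y:\nu_m\{t:y\in\bigcup_{i\le k}U_m(f_i^t)\}=1\big\}
\]
has measure at most $k2^{1-m}$. Hence, $\bigcap_mY_m$ is a null set coded in $N'$, and $r\notin Y_m$ for some $m$. For this $m$, consider the Borel set of those $t\in K_m$ such that
\[\textstyle
r\notin\bigcup_{i\le k}U_m(f_i^t),\quad\text{and}\quad r\notin\bigcap_jU_j(f^t)\text{ for each name }\dot f\in N\text{ for a test}.
\]
This set has positive $\nu_m$-measure and thus contains a condition $q$. Then $q$ is $N$-generic, and forces that $r$ is random over $N[G]$ and that $r\notin U_m(\dot f_i)$ for $i\le k$. As $q\le p_m$, it also forces $\dot f_i\res m=f_i^*\res m$. Thus, $q$ is as required.
\end{proof}

Fourth, we show that $\Q$ can put any new real into an old null set. We use a sparse version of the standard martingale construction of random Cantor measures.

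\begin{lem}\label{norandom}
Let $W$ be an $\omega^\omega$-bounding extension of $V$ that preserves outer measure and contains no random real over $V$. Then forcing with $\Q$ over $W$ adds no random real over $V$.
\end{lem}
\begin{proof}
Work in $W$ and let $\dot z$ name an element of $2^\omega$. Below any condition, there is $K$ with a continuous reading $t\mapsto z^t$ and a probability measure $\nu\in\EE$ on $K$. If $\{t:z^t=z_0\}$ has positive $\nu$-measure for some $z_0$, then this set is a condition forcing $\dot z=z_0\in W$, and we are done. Hence, assume there is no such $z_0$.

For a measure $\rho$ on $K$ and $s\in2^n$, let $\rho_s$ be the restriction of $\rho$ to $\{t:z^t\res n=s\}$. Put $\tau_n:=\sum_{s\in2^n}\nu_s*\tilde\nu_s$. The measures $\tau_n$ decrease, their masses $\sum_s\nu_s(\T)^2$ tend to $0$, and $\tau_0$ has a density in $L^2$. Hence, $\|\tau_n\|_2$ decreases to $0$. As $W$ is $\omega^\omega$-bounding, there is an increasing sequence $(n_k)_{k\in\omega}$ \emph{in $V$} with
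\[
3\cdot16^k\,\|\tau_{n_k}\|_2^2\le2^{-4k-8}.
\]
Let $\sigma=(\sigma_k(s):k\in\omega,\ s\in2^{n_k})$ be independent uniform signs, and define
\[
\rho^0:=\nu,\qquad d\rho^{k+1}(t):=\big(1+\sigma_k(z^t\res n_k)\big)\,d\rho^k(t).
\]
Then $0\le\rho^k\le2^k\nu$ and $\rho^{k+1}-\rho^k=\sum_s\sigma_k(s)\rho_s^k$. For complex numbers $a_s$, we have $\mathbb E|\sum_s\sigma_k(s)a_s|^4\le3(\sum_s|a_s|^2)^2$. We apply this to each Fourier coefficient, conditionally on $\sigma_0,\dots,\sigma_{k-1}$, and use Parseval's identity to obtain
\[\textstyle
\mathbb E\|\rho^{k+1}-\rho^k\|^4\le3\,\mathbb E\big\|\sum_s\rho_s^k*\tilde\rho_s^k\big\|_2^2\le3\cdot16^k\,\|\tau_{n_k}\|_2^2.
\]
Hence, $\mathbb E\sum_k\|\rho^{k+1}-\rho^k\|\le1/2$, and this sum is less than $1$ with positive probability. Moreover, the closed set
\[
Z_\sigma:=\{z\in2^\omega:\sigma_k(z\res n_k)=1\text{ for all }k\}
\]
is almost surely null, since each fixed $z$ belongs to it with probability $0$.

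The space of all $\sigma$ is coded in $V$, and its points from $V$ have outer measure one. Hence, some $\sigma\in V$ has both of these properties. For this $\sigma$, (E1) shows that $\rho^k$ converges to a non-zero measure in $\EE$ carried by $\{t\in K:z^t\in Z_\sigma\}$. The latter set is therefore a condition, and it forces $\dot z$ into the null set $Z_\sigma$ coded in $V$.
\end{proof}

\subsection{Measurability without Fubini's theorem}\label{one}
We isolate the following principle, which is a Fubini type property for \emph{one} measure in $\EE$. This measure may depend on the data and may be singular.
\begin{itemize}
\item[$(*)$] For any family $(Z_t)_{t\in\T}$ of null subsets of $\T^2$, there are a probability measure $\nu\in\EE$ and a Borel null set $M\subset\T^2$ such that for each $p\in\T^2\setminus M$, the set $\{t:p\notin Z_t\}$ has outer $\nu$-measure one.
\end{itemize}

\begin{thm}[$\ZFC$]\label{star}
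The principle $(*)$ implies $\INV$.
\end{thm}
\begin{proof}
Let $A\subset\T$ be almost invariant and neither null nor conull. For $t\in\T$, choose a Borel null set $X_t\supset A\triangle(A-t)$. Thus, if $x\notin X_t$, then $x$ and $x+t$ are both in $A$ or both outside $A$. Apply $(*)$ to $Z_t:=(X_t\times\T)\cup(\T\times X_t)$ to obtain $\nu$ and $M$. By Fubini's theorem, the set
\[
M':=\big\{(x,y):\nu\{t:(x+t,y+t)\in M\}>0\big\}
\]
is null. As a product of non-null sets is non-null, there are $x\in A$ and $y\notin A$ with $(x,y)\notin M\cup M'$. Since $\nu*\nu\ll\lambda$, we have for $\nu$-almost all $t$ that
\begin{equation}\label{step}
(x+t,y+t)\notin M\quad\text{ and }\quad\nu\{t':x+t+t'\in X_{y-x}\}=0.
\end{equation}
Since $(x,y)\notin M$, some $t$ satisfies both \eqref{step} and $(x,y)\notin Z_t$. By \eqref{step}, some $t'$ then satisfies both $(x+t,y+t)\notin Z_{t'}$ and $x+t+t'\notin X_{y-x}$. Now consider
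\[
x,\qquad x+t,\qquad x+t+t',\qquad y+t+t',\qquad y+t,\qquad y.
\]
Any two consecutive points are both in $A$ or both outside $A$, a contradiction.
\end{proof}

\begin{thm}\label{modelone}
If $\ZFC$ is consistent, then so is $\ZFC+\INV+\cov=\aleph_1$. In the latter theory, $\SAC$ holds, the measurable functions have the difference property, and $\FUB$ fails.
\end{thm}
\begin{proof}
The second sentence follows from Theorem \ref{equiv}, \cite{L99}, and Lemma \ref{folk}. For the first one, let $V$ satisfy $\GCH$, iterate $\Q$ with countable support for $\omega_2$ steps, and let $V_\alpha$ be the model at stage $\alpha$. As usual, the iteration is $\aleph_2$-cc, each $V_\alpha$ with $\alpha<\omega_2$ satisfies $\CH$, and each tail is again a countable support iteration of $\Q$. By Lemmas \ref{fusion} and \ref{pres}, together with (P1) and (P2), all initial segments and tails are proper, are $\omega^\omega$-bounding, and preserve outer measure.

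\smallskip

First of all, no $V_\alpha$ with $\alpha\le\omega_2$ contains a random real over $V$. This follows by induction, using Lemma \ref{norandom} at successors and (P3) at limits. Hence, the $\aleph_1$ Borel null sets coded in $V$ witness $\cov=\aleph_1$ in $V_{\omega_2}$.

\smallskip

Secondly, by Theorem \ref{star}, it remains to prove $(*)$ in $V_{\omega_2}$. Suppose it fails for $(Z_t)_{t\in\T}$. For each probability measure $\nu\in\EE$ and Borel null set $M$, we can then choose $w(\nu,M)=(p,L)$, where $L\subset\T$ is compact and
\begin{equation}\label{bad}
p\notin M,\qquad\nu(L)>0,\qquad p\in Z_t\text{ for all }t\in L.
\end{equation}
The arguments and values of $w$ are coded by reals. By the standard reflection argument, there is $\alpha<\omega_2$ of cofinality $\omega_1$ such that the restriction $w_\alpha$ of $w$ to arguments in $V_\alpha$ belongs to $V_\alpha$.

Work in $V_\alpha$ and write the tail as $\Q*\dot P$. Some condition $(K,\dot s)$ forces that all $\dot Z_t$ are null and that the last clause of \eqref{bad} holds for all values $(p,L)$ of $w_\alpha$. In any $\Q$-extension by a filter containing $K$, with generic point $t$, define
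\[
X:=\{p\in\T^2:s\Vdash_Pp\in\dot Z_t\}.
\]
Since $s$ forces that $X$ is null and $P$ preserves outer measure, $X$ is null already in the $\Q$-extension. We identify $\T^2$ with $2^\omega$ as a Borel measure space and read a name for a test covering $X$ continuously. This yields, in $V_\alpha$, a condition $K'\le K$ and a Borel set $C\subset K'\times\T^2$ such that all sections $C_t$ are null and $K'\Vdash\dot X\subset C_{\dot t}$.

\smallskip

Finally, let $\nu\in\EE$ be a probability measure on $K'$. By Fubini's theorem, the Borel set $M:=\{p:\nu\{t:p\in C_t\}>0\}$ is null. Let $(p,L):=w_\alpha(\nu,M)$. By the first two clauses of \eqref{bad}, the set $\{t\in K'\cap L:p\notin C_t\}$ has positive $\nu$-measure and contains a condition $K''$. This condition forces $\dot t\in L$ and $p\notin\dot X$. By the definition of $X$, some extension of $(K'',\dot s)$ forces $p\notin\dot Z_{\dot t}$, contradicting the choice of $(K,\dot s)$.
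\end{proof}

\subsection{Fubini's theorem without measurability}\label{second}
For the other direction, we add Cohen reals followed by random reals, a combination studied by Pawlikowski in \cite{Paw}. The required set is a union of cosets of countable groups.

\begin{thm}\label{modeltwo}
If $\ZFC$ is consistent, then so is $\ZFC+\neg\SYM+\non<\cov$. In the latter theory, $\FUB$ holds, while $\INV$ and $\SAC$ fail.
\end{thm}
\begin{proof}
The second sentence follows from Lemma \ref{folk} and Theorem \ref{equiv}. For the first one, let $V$ satisfy $\GCH$, let $c=(c_\beta)_{\beta<\omega_2}$ be Cohen generic over $V$, and let $r\in2^{\omega_2}$ be generic over $V[c]$ for the measure algebra. It is standard that $\non=\aleph_1$ and $\cov=\aleph_2$ in $V[c][r]$ (see \cite{BJ}). For $S\subset\omega_2$ in $V$, put $W_S:=V[c\res S]$. Then $r$ is also generic over $W_S$ for its measure algebra. Hence, the extension $W_S[r]$ of $W_S$ preserves outer measure, and each of its reals equals $\varphi(r)$ for some Borel function $\varphi$ of countably many coordinates that is coded in $W_S$.

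\smallskip

First of all, we view $c_\beta$ as a generic sequence $(O_n^\beta)_{n\in\omega}$ of finite unions of rational open arcs with $\lambda(O_n^\beta)<2^{-n}$. Thus, $E_\beta:=\bigcap_m\bigcup_{n\ge m}O_n^\beta$ is null. We claim the following.
\begin{itemize}
\item[(A)] If $\beta\notin S$ and $x\in W_S[r]$ is in a Borel null set $E$ coded in $W_S$, then $x\in E_\beta$.
\end{itemize}
Indeed, write $x=\varphi(r)$ as above and let $\rho(B)$ be the measure of $\varphi^{-1}(B\cap E)$. Then $\rho$ is a singular measure in $W_S$, so all but an arbitrarily small part of its mass lies on a compact null set. Since $c_\beta$ is Cohen generic over $W_S$, we obtain $\liminf_n\rho(\T\setminus O_n^\beta)=0$, and hence $\rho(\T\setminus E_\beta)=0$. Thus, $\varphi^{-1}(E\setminus E_\beta)$ is a null set coded in $V[c]$. It does not contain $r$, and (A) follows.

\smallskip

Secondly, list in $V$ all nice Cohen names for such functions $\varphi$ with values in $\T$ as $(\dot\varphi_\beta)_{\beta<\omega_2}$. Each of these names has countable support, and $t_\beta:=\varphi_\beta(r)$ lists $\T$ in $V[c][r]$. Call a countable $S\subset\omega_2$ in $V$ \emph{closed} if it contains the support of $\dot\varphi_\beta$ for each $\beta\in S$. In this case, the group $\Gamma_S$ generated by $\{t_\beta:\beta\in S\}$ belongs to $W_S[r]$ and is countable there. Every Borel null set $Z$ of $V[c][r]$ is coded in $W_S[r]$ for some closed $S$. We claim the following for such $Z$ and $S$.
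\begin{itemize}
\item[(B)] There is $b\notin Z$ such that $b+\Gamma_S\subset E_\beta$ for all $\beta\notin S$.
\end{itemize}
Work in $W_S[r]$. Choose a non-empty compact set $F$ disjoint from $Z$ whose non-empty relatively open subsets have positive measure. For almost all $(x_i)_i\in\T^\omega$, the set $F\cap\{x_i-g:i\in\omega\}$ is dense in $F$ for every $g\in\Gamma_S$. As outer measure is preserved, some such sequence belongs to $W_S$. Let $E$ be a null $G_\delta$-set coded in $W_S$ that contains all $x_i$. Then $F\cap(E-g)$ is a dense $G_\delta$-subset of $F$ for each $g\in\Gamma_S$. The Baire category theorem provides $b\in F$ with $b+\Gamma_S\subset E$, and (B) follows from (A).

\smallskip

Finally, work in $V[c][r]$. For each Borel null set $Z$, choose $S(Z)$ and $b_Z$ as in (B), and define
\[\textstyle
A_0:=\bigcup_Z\big(b_Z+\Gamma_{S(Z)}\big).
\]
This set is not null, since $b_Z\notin Z$. If $y\in b_Z+\Gamma_{S(Z)}$ and $y+t_\beta\notin A_0$, then $\beta\notin S(Z)$, and so $y\in E_\beta$. Hence, $A_0\setminus(A_0-t)$ is null for every $t$, which implies that $A_0$ is almost invariant. Since each $S(Z)$ is countable, we also have $A_0\subset\bigcup_{\beta<\omega_1}E_\beta$. Thus, $A:=A_0\cup(-A_0)$ is symmetric about $0$, almost invariant, not null, and covered by $\aleph_1$ null sets. As $\cov=\aleph_2$, it is not conull either, and $\SYM$ fails.
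\end{proof}

\begin{cor}
Let $\Theta$ be any of $\INV$, $\SYM$, $\SAC$, or the difference property of the measurable functions. If $\ZFC$ is consistent, then so is each of the four combinations of truth values for $\Theta$ and $\FUB$.
\end{cor}
\begin{proof}
Both statements fail under $\CH$ by Sierpi\'nski's examples. Both hold in the random real model, where $\shr<\cov$, by \cite{L99}, Lemma \ref{folk}, and Theorem \ref{equiv}. The two mixed cases are Theorems \ref{modelone} and \ref{modeltwo}.
\end{proof}

One implication among the principles of Section \ref{summary} is not decided by the above, namely whether $\SYM$ implies $\INV$. If $\SYM$ holds and $A$ refutes $\INV$, then $A\cap(-A)$ is null and $A\cup(-A)$ is conull. We do not know whether this situation is consistent.

\end{document}
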